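\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\errf}{\mathsf{Error}}
\newcommand{\ind}{\mathsf{Ind}}
\newcommand{\idx}{\mathcal{I}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\best}{\mathsf{Best}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}

\title{Incentivizing Precision with Arbitrary Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
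\maketitle

\begin{abstract}
An expert is paid by a proper scoring rule to forecast a coin of unknown bias, and may first buy flips at a price of $c$ each. Neyman, Noarov and Weinberg proved that, for symmetric rules obeying three regularity conditions, the $\ell$th moment of the expert's error is asymptotic to $c^{\ell/4}$ times an explicit \emph{incentivization index}. They also found the rule of smallest index.

We prove the index formula for every weakly proper scoring rule and every $\ell>0$, with no regularity assumption. This settles a conjecture of theirs. We then allow the principal to choose a different rule for each $c$, and prove that this does not improve the leading constant: the rule of smallest index is asymptotically optimal among all rules with the same budget, and every asymptotically optimal family converges to it.

The index formula, and the fact that tuning to $c$ does not help, hold for any finite number of outcomes and any prior with a continuous positive density on the closed simplex. For two outcomes we give the optimal rule in closed form for every such prior.
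\end{abstract}

\section{Introduction}

A proper scoring rule makes it optimal for a forecaster to report what they believe. It also determines how much work goes into that belief. A laboratory that is asked for the success rate of a treatment, and that runs trials at its own expense, will stop once further trials no longer pay for themselves. Different proper rules make it stop at different times.

Neyman, Noarov and Weinberg~\cite{NNW21} study this effect in the following model. A coin has a uniformly random bias $p$. An expert flips it at cost $c$ per flip, stops optimally, and reports their belief $q$, which is scored against one more flip. Let $R(q)$ be the expected score of an honest expert with belief $q$, and let $\mu_\ell$ be the $\ell$th absolute moment of a standard Gaussian. Their main theorem~\cite[Theorem 3.3]{NNW21} states that, for $\ell\ge1$,
\begin{equation}\label{eq:coin}
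\lim_{c\to0}c^{-\ell/4}\,\E|p-q|^\ell=\mu_\ell\,2^{\ell/4}\,\ind^\ell(R),\qquad \ind^\ell(R):=\int_0^1\Big(\frac{x(1-x)}{R''(x)}\Big)^{\ell/4}dx,
\end{equation}
provided that the rule is symmetric, continuously differentiable and \emph{respectful}. The last condition asks that $R''$ be bounded away from zero, that $R'''$ be locally Riemann integrable, and that $R'''/R''$ obey a growth bound. They then minimize $\ind^\ell$ under a budget constraint, obtaining a rule $g_{\ell,\opt}$.

Two gaps separate this from the statement that $g_{\ell,\opt}$ is the best way to buy precision. First, respectfulness excludes many rules, including $g_{\ell,\opt}$ itself when $\ell>8$. Second, the rule in~\eqref{eq:coin} is fixed before $c$ tends to zero, whereas a principal who knows $c$ would choose the rule afterwards. The expert locates $p$ to within about $c^{1/4}$, so a rule with kinks spaced $c^{1/4}$ apart poses a stopping problem unlike that of any fixed rule. We therefore ask: \emph{does the index govern every scoring rule, and can a rule tailored to the cost beat it?}

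\subsection{Our Results}

Our first main result (Theorem~\ref{thm:index}) is that~\eqref{eq:coin} holds, as an identity in $(0,\infty]$, for every $\ell>0$ and every weakly proper rule for which the expert has an optimal strategy. Here $R''$ is the almost-everywhere second derivative of the convex function $R$. Kinks and other singular curvature contribute nothing. This proves the conjecture in~\cite[Appendix D]{NNW21} on rules whose curvature is not bounded away from zero. It also proves the expectation expressed there that an infinite index forces an error of larger order. In addition we show that, up to a constant that does not depend on the rule, $c^{\ell/4}\ind^\ell(R)$ is an upper bound on the error at \emph{every} cost $c$.

Our second main result (Theorem~\ref{thm:optimal} and Corollary~\ref{cor:binary}) is that tailoring does not help. Let $\best^\ell_c$ be the least error obtainable at cost $c$ from any rule whose expected payment exceeds the payment for zero effort by at most $1$. In the coin model,
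\[
\lim_{c\to0}c^{-\ell/4}\,\best^\ell_c=\mu_\ell\,2^{\ell/4}\cdot 2\Big(\int_{1/2}^1\big(x(1-x)^3\big)^{\ell/(\ell+4)}dx\Big)^{1+\ell/4}.
\]
The fixed rule $g_{\ell,\opt}$ attains this value for every $\ell>0$. Any family of rules that attains it converges to $g_{\ell,\opt}$, up to payments that do not depend on the report.

We prove both results for $k\ge2$ outcomes, any norm on the error, and any prior with a continuous positive density on the closed simplex. For $k\ge3$ we show that an optimal rule exists, but we do not have a formula for it.

\subsection{Related Work}

The closest work is~\cite{NNW21}, which also appears in~\cite[Chapter 3]{Ney24}; we know of no later strengthening of its main theorem. The model, the binary index, the approximation $\sqrt{p(1-p)R''(p)/(2c)}$ for the number of flips, and the rule $g_{\ell,\opt}$ all come from there. Its proof analyzes a myopic expert and shows that the optimal expert behaves similarly. That approach needs $R''$ to be nearly constant over the range of the expert's uncertainty, and we do not use it.

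Scoring rules were studied as incentives for effort by Osband~\cite{Osb89} and Clemen~\cite{Cle02}. When the expert decides whether to buy a single signal of known distribution, V-shaped reward functions are optimal~\cite{HLSW20,CY21}; see~\cite{PW22,LS26} for limited liability and risk aversion, and~\cite{LL23} for contracts with an expert who learns over time. In our model, by contrast, kinks give no first-order advantage.

The expert's problem is one of Bayesian sequential estimation. Small-cost asymptotics for a fixed regular loss go back to Bickel and Yahav~\cite{BY68}; Cabilio~\cite{Cab77} treats Bernoulli trials with a uniform prior. Our loss is neither regular nor fixed, and the error we measure is not the one the expert minimizes. We borrow from Chernoff~\cite{Che61} the idea of using the posterior variance as a clock.

\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} gives the model. Section~\ref{sec:index} states the index theorem, together with a lower bound for rules that vary with $c$, and proves both in five steps. Section~\ref{sec:optimal} finds the optimal rules, Section~\ref{sec:compare} gives examples, and Section~\ref{sec:conclusion} concludes. Proofs not given in the body are in the appendices.

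\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Scoring Rules and Their Curvature}

There are $k\ge2$ outcomes. Put $d=k-1$, and identify distributions of full support with points of
\[
\Delta=\{x\in\RR^d:\ x_1,\dots,x_d>0,\ \ x_k:=1-x_1-\dots-x_d>0\}.
\]
A weakly proper scoring rule has a convex \emph{reward function} $R:\Delta\to\RR$, the expected score of an honest report, and every convex function arises in this way~\cite{Sav71}. We assume that the expert reports honestly, and identify the rule with $R$.

Let $\Sigma(x)=(x_i\mathbf 1_{i=j}-x_ix_j)_{i,j\le d}$ be the covariance matrix of one draw from $x$. For $\theta\in\RR^d$ and $\theta_k:=0$,
\begin{equation}\label{eq:sigma}
\theta^\top\Sigma(x)\theta=\min_{t\in\RR}\sum_{i\le k}x_i(\theta_i-t)^2 .
\end{equation}
So this quantity is concave in $x$, and $\Sigma(y)\preceq t\Sigma(x)$ whenever $y_i\le tx_i$ for all $i\le k$.

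The distributional Hessian $\nabla^2R$ of a convex function is a positive semidefinite matrix-valued Radon measure. By Alexandrov's theorem, at almost every point $R$ has a second-order Taylor expansion, whose matrix is the density of the absolutely continuous part of $\nabla^2R$~\cite[Chapter 6]{EG92}.

\begin{defin}
Let $\nu_R(dx)=\tr\big(\Sigma(x)\nabla^2R(dx)\big)$. The \emph{curvature} $H=H_R$ is the density of the absolutely continuous part of $\nu_R$. For $k=2$, $H(x)=x(1-x)R''(x)$.
\end{defin}

We also use that, for convex functions on $\Delta$, pointwise convergence is locally uniform, and a locally bounded sequence has a convergent subsequence~\cite[Section 10]{Roc70}.

\subsection{The Expert's Problem}

The true distribution $p$ is drawn from a density $\pi$ that is continuous and positive on the closure $\overline\Delta$. Write $\bar p=\E p$. The expert sees independent draws from $p$ at cost $c$ each.

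The \emph{state} is the vector $a\in\mathbb Z_{\ge1}^k$, where $a_i-1$ is the number of times outcome $i$ has been seen. Its \emph{level} is $m=\sum_ia_i$, which is $k$ plus the number of draws. Its \emph{grid point} is $x(a)=(a_1,\dots,a_d)/m$. We write $\PP_a,\E_a$ for conditioning on the state, and $q(a)=\E_ap$ for the expert's belief. Let $Q_m$ be the belief at level $m$, and let $Q_\infty=p$. This is a bounded martingale.

A \emph{strategy} is a possibly randomized stopping level $\tau\ge k$ with $\E\tau<\infty$. Its payoff is $\E R(Q_\tau)-c\,\E(\tau-k)$. A strategy is \emph{optimal} if its payoff is finite and maximal. Adding an affine function to $R$ does not change which strategies are optimal.

\begin{defin}
Fix $\ell>0$ and a norm $\|\cdot\|$ on $\RR^d$ (the absolute value if $k=2$). Given an optimal strategy $\tau$ for $R$ at cost $c$, put $\errf^\ell_c(R)=\E\|p-Q_\tau\|^\ell$.
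\end{defin}

All our statements hold for every choice of optimal strategy.

\begin{fact}\label{fact:opt}
If $\E R(p)<\infty$, an optimal strategy exists for every $c>0$. For any $R$ and any optimal $\tau$:
\begin{enumerate}[label=(\roman*),nosep]
\item conditionally on a history up to level $m$ and on $\tau\ge m$, the rest of $\tau$ is optimal for the problem started from the current state;
\item if $\tau$ stops with positive probability in a state $a$ of level $m$, then for all finite $m'\ge m$,
\[\E_aR(Q_{m'})-R(q(a))\le c(m'-m).\]
\end{enumerate}
\end{fact}

\subsection{Posterior Preliminaries}

The next lemma contains what we need about the prior. Unless stated otherwise, $C$ denotes a constant that depends only on $k,\pi,\ell$ and the norm, and that may change from line to line.

\begin{lemma}\label{lem:post}
There are an integer $L\ge2$ and a number $\delta_0>0$ such that the following hold for every state $a$, with level $m$, grid point $x$ and belief $q$.
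\begin{enumerate}[label=(\alph*)]
\item $x_i/C\le q_i\le Cx_i$ for $i\le k$. For all $s>0$, $\theta\in\RR^d$ and $m\le m'\le\infty$,
\[\E_a|\theta\cdot(Q_{m'}-q)|^s\le C_s\big(\theta^\top\Sigma(q)\theta/m\big)^{s/2}.\]
\item $\Var_a(\theta\cdot Q_{Lm})\ge\theta^\top\Sigma(q)\theta/(Cm)$ for all $\theta$.
\item Let $\mathcal E_a(\delta)=\{y:(y-q)^\top\Sigma(q)^{-1}(y-q)\le\delta^2/m\}$. On $\mathcal E_a(\delta_0)$ we have $y_i/q_i\in[\frac12,2]$ for $i\le k$, and the posterior density is at least $1/(C\vol\mathcal E_a(\delta_0))$.
\item As $m\to\infty$, $\sqrt m(q-x)\to0$ uniformly in $a$. If also $x\to x^*\in\overline\Delta$ and $m/m'\to\beta\in[0,1)$, where $m'\le\infty$, then under $\PP_a$ we have $\sqrt m(Q_{m'}-q)\Rightarrow\mathcal N(0,(1-\beta)\Sigma(x^*))$.
\item The probability of being in state $a$ at level $m$ lies in $[m^{-d}/C,\,Cm^{-d}]$. As $m\to\infty$ it equals $(\pi(x)+o(1))m^{-d}$, uniformly in $a$.
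\end{enumerate}
\end{lemma}

A rule under which the expert's payoff is finite cannot blow up quickly at the boundary.

\begin{lemma}\label{lem:growth}
If $R\ge0$ is convex and $\E R(Q_m)\le Bm$ for all $m\ge k$, then $R(y)\le CB(\min_{i\le k}y_i)^{-k}$ on $\Delta$.
\end{lemma}

\section{An Incentivization Index for Every Rule}\label{sec:index}

\begin{defin}[Incentivization index]
Let $M(x)=\E\|Z_x\|^\ell$, where $Z_x\sim\mathcal N(0,\Sigma(x))$. Put
\[
w(x)=M(x)\Big(\frac2{H_R(x)}\Big)^{\ell/4},\qquad \idx^\ell(R)=\int_\Delta w(x)\,\pi(x)\,dx\in(0,\infty].
\]
\end{defin}

For a coin with the uniform prior, $M(x)=\mu_\ell(x(1-x))^{\ell/2}$, so $\idx^\ell=\mu_\ell2^{\ell/4}\ind^\ell$. In general $M$ is continuous on $\overline\Delta$ and within constant factors of $(\tr\Sigma)^{\ell/2}$.

\begin{theorem}\label{thm:index}
Let $R:\Delta\to\RR$ be any convex function, and let $c$ range over costs at which the expert has an optimal strategy $\tau$ (all $c>0$, if $\E R(p)<\infty$). Then
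\[
\lim_{c\to0}c^{-\ell/4}\,\errf^\ell_c(R)=\idx^\ell(R).
\]
Moreover, $\errf^\ell_c(R)\le C\,c^{\ell/4}\,\idx^\ell(R)$ for every such $c$. If $\idx^\ell(R)<\infty$, then $c\tau^2\to H_R(p)/2$ in probability as $c\to0$.
\end{theorem}

The lower bound in this theorem survives when the rule changes with $c$.

\begin{theorem}\label{thm:liminf}
Let $c\to0$ along a sequence. For each $c$, let $R_c$ be a convex function with an optimal strategy at cost $c$. Suppose that
\begin{equation}\label{eq:family}
R_c\to R\text{ pointwise on }\Delta\qquad\text{and}\qquad\sup_{c}\,\sup_{m\ge k}\ \E R_c(Q_m)/m<\infty,
\end{equation}
where $R$ is finite. Then $\liminf_{c\to0}c^{-\ell/4}\,\errf^\ell_c(R_c)\ge\idx^\ell(R)$.
\end{theorem}

Together the theorems say that the rescaled error $\Gamma$-converges to the index, on families satisfying the growth bound in~\eqref{eq:family}. Nothing is assumed about the convergence of $H_{R_c}$. For instance, every $R_c$ may be piecewise linear.

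\subsection{Proof Outline}

We never solve the expert's problem. We only use that certain deviations from an optimal strategy are unprofitable.
\begin{itemize}
\item Steps One and Two use the deviation ``take a fixed number of extra draws.'' They show that the expert does not stop too early, and that the rescaled error is uniformly integrable.
\item Step Three compares blocks of draws with a Gaussian random walk, uniformly over convex functions.
\item Step Four uses the deviation ``do the same thing slightly earlier.'' It shows that the expert does not stop too late on average.
\item Step Five converts these bounds on $\tau$ into bounds on the error.
\end{itemize}
Let $\mathcal G$ be the $\sigma$-field generated by the state in which the expert stops. Given $\mathcal G$, the law of $p$ is the posterior of that state. Define
\[
e_c=c^{-\ell/4}\,\E\big[\|p-Q_\tau\|^\ell\,\big|\,\mathcal G\big],\qquad\text{so that}\qquad \E e_c=c^{-\ell/4}\errf^\ell_c .
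\]

\subsection{Step One: A Bound at Every Stopping State}

An expert who stops has declined to multiply their level by $L$. So $R$ is close to affine over the range of their uncertainty, and they assign constant probability to $H(p)$ being small. The error they leave behind can thus be charged to $w(p)$.

\begin{lemma}\label{lem:dom}
For every convex $R$, every $c$, every optimal $\tau$ and every $\varepsilon>0$,
\[
e_c\le C\,\E[w(p)\mid\mathcal G]\qquad\text{and}\qquad\PP(c\tau^2\le\varepsilon)\le C\,\PP(H(p)\le C\varepsilon).
\]
\end{lemma}

Conditional expectations of one integrable variable are uniformly integrable. This takes care of the boundary of $\Delta$ and of the places where $R$ is nearly flat.

\subsection{Step Two: The Expert Does Not Stop Early}

Where $R$ has a second-order expansion, $\eta m$ extra draws at level $m$ gain about $\eta H/(2m)$ for small $\eta$, and they cost $c\eta m$. This gives the sharp constant.

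\begin{lemma}\label{lem:early}
Fix $R$ with $H>0$ almost everywhere. For every $\varepsilon\in(0,1)$,
\[\PP\big(c\tau^2\le(1-\varepsilon)H(p)/2\big)\to0\qquad\text{as }c\to0.\]
\end{lemma}

\subsection{Step Three: Gaussian Blocks}\label{sec:blocks}

For a large integer $N$, put $m_j=N/j$ and $X_j=Q_{m_j}$, with $m_0=\infty$ and $X_0=p$. Only boundedly many $j$ will occur, and $N$ will be divisible by each nonzero one. Note that time runs toward \emph{smaller} $j$. The point of these levels is that every increment $X_{j-1}-X_j$ has approximately the same law, $\mathcal N(0,\Sigma/N)$.

Fix integers $j\ge1$ and $0\le h\le j$. Take charges $b_0,\dots,b_h\in[0,\infty]$, at least one of which is zero, and a convex Lipschitz function $\tR:\RR^d\to\RR$. For a state $a$ of level $m_j$ and a point $y\in\Delta$, define
\[
\Phi_j(a)=\sup_\sigma\E_a\big[\tR(X_{j-\sigma})-\tR(X_j)-b_\sigma\big],\qquad
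\widehat\Phi(y)=\sup_\sigma\E\big[\tR(y+W_\sigma/\sqrt N)-\tR(y)-b_\sigma\big].
\]
Here $\sigma\in\{0,\dots,h\}$ is a stopping time that counts blocks, and $W$ is a random walk from $0$ with $\mathcal N(0,\Sigma(y))$ steps. The function $\widehat\Phi$ does not depend on $j$.

\begin{lemma}\label{lem:gauss}
Let $\psi\in C_c(\Delta)$. As $N\to\infty$,
\[
0\le\E\Phi_j=O(1/N)\qquad\text{and}\qquad\E[\psi(X_j)\Phi_j]=\int\psi\,\widehat\Phi\,\pi\,dy+o(1/N).
\]
Both estimates are uniform over the charges and over all convex $\tR$ with a given Lipschitz constant.
\end{lemma}

\begin{lemma}\label{lem:gain}
Let $\tR_N$ be convex and uniformly Lipschitz on $\RR^d$, and suppose that $\tR_N\to R$ on a neighborhood of $\supp\psi$. Put $I_\psi=\frac12\int\psi\pi\,d\nu_R$. Then for $j>j'\ge0$,
\[
N\,\E\big[\psi(X_j)\big(\tR_N(X_{j'})-\tR_N(X_j)\big)\big]\to(j-j')I_\psi .
\]
\end{lemma}

\subsection{Step Four: The Expert Does Not Stop Late}

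This is the main step, and the intuition is as follows. In the clock $-1/m$, the belief moves like a time-homogeneous diffusion whose distribution is nearly stationary. The expert can therefore run their whole strategy $\eta$ units of clock time earlier. They forgo a stretch of diffusion of length $\eta$, which is worth $\eta H/2$ on average, however the curvature is arranged at small scales. They replace $\tau$ by $(1/\tau+\eta)^{-1}$, which saves about $\eta c\tau^2$. Optimality should then force $c\tau^2\le H/2$ on average.

\begin{proposition}\label{prop:late}
In the setting of Theorem~\ref{thm:liminf}, let $\tau$ be optimal for $R_c$, and suppose that $(p,c\tau^2)\Rightarrow(p,T)$ in $\Delta\times[0,\infty]$. Then $\E[T\mid p]\le H_R(p)/2$ almost surely.
\end{proposition}

We do not claim that $T$ is a function of $p$. The bound on its conditional mean is enough, because the error is a convex function of $T$.

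\subsection{Step Five: From Stopping Levels to Errors}

By Lemma~\ref{lem:post}(a,d) and compactness of $\overline\Delta$, we have $m^{\ell/2}\E_a\|p-q(a)\|^\ell-M(q(a))\to0$ uniformly in $a$ as $m\to\infty$. If $\tau\to\infty$ in probability, then $Q_\tau\to p$ in probability by Lemma~\ref{lem:post}(a), and so
\begin{equation}\label{eq:ec}
e_c=(c\tau^2)^{-\ell/4}\big(M(p)+o_{\PP}(1)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
We may assume that the lower limit is finite. Pass to a subsequence along which it is attained and $(p,c\tau^2)\Rightarrow(p,T)$. The error tends to zero. There are finitely many states below any given level, and each has positive conditional error, so $\tau\to\infty$ in probability. By~\eqref{eq:ec}, $e_c\Rightarrow M(p)T^{-\ell/4}$ in $[0,\infty]$. Fatou's lemma, the conditional Jensen inequality and Proposition~\ref{prop:late} give
\[
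\liminf\E e_c\ge\E\big[M(p)T^{-\ell/4}\big]\ge\E\big[M(p)\,\E[T\mid p]^{-\ell/4}\big]\ge\E w(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The bound for every $c$ follows by taking expectations in Lemma~\ref{lem:dom}. If the optimal payoff at some cost $c_0$ is $B$, then $\E R(Q_m)\le B+c_0m$ for all $m$. So Theorem~\ref{thm:liminf} applies with $R_c=R$, and gives $\liminf\E e_c\ge\idx^\ell(R)$.

It remains to treat the case $\idx^\ell(R)<\infty$, in which $H>0$ almost everywhere. By Lemma~\ref{lem:early}, $\tau\to\infty$ in probability. By the same lemma and~\eqref{eq:ec}, $(e_c-w(p))^+\to0$ in probability. By Lemma~\ref{lem:dom} the variables $e_c$ are uniformly integrable, so this convergence also holds in $L^1$. Combined with the lower bound, it gives $e_c\to w(p)$ in $L^1$, and hence $\E e_c\to\idx^\ell(R)$. Comparing with~\eqref{eq:ec} shows that $c\tau^2\to H(p)/2$ in probability.
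\end{proof}

\section{Optimal Scoring Rules}\label{sec:optimal}

Scaling a rule up strengthens its incentives, so the design problem needs a budget.

\begin{defin}
A rule $R$, together with an optimal strategy $\tau$ at cost $c$, is \emph{affordable} if $\E R(Q_\tau)-R(\bar p)\le1$. Let $\best^\ell_c$ be the infimum of the error over all affordable pairs. A rule is \emph{feasible} if $\E R(p)-R(\bar p)\le1$. Let $\opt^\ell$ be the infimum of $\idx^\ell$ over feasible rules.
\end{defin}

The normalized rules of~\cite{NNW21} are feasible. By Jensen's inequality, a feasible rule is affordable at every cost. Affordability is the weaker requirement, since it counts only what the principal expects to pay.

\begin{theorem}\label{thm:optimal}
The infimum $\opt^\ell$ is finite and attained, and
\[
\lim_{c\to0}c^{-\ell/4}\,\best^\ell_c=\opt^\ell .
\]
Suppose that $R_c$ is affordable at cost $c$ and that $c^{-\ell/4}\errf^\ell_c(R_c)\to\opt^\ell$. Subtract from each $R_c$ a supporting affine function at $\bar p$. Then every sequence $c\to0$ has a subsequence along which $R_c$ converges locally uniformly to a feasible minimizer of $\idx^\ell$.
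\end{theorem}

For two outcomes the minimizer is explicit. The computation extends that of~\cite[Theorem 4.1]{NNW21} to general priors and general convex functions.

\begin{corollary}\label{cor:binary}
Let $k=2$. Put
\[
G(x)=\E(p-x)^+-(\bar p-x)^+,\qquad K=\int_0^1\Big(\pi(x)^4\big(x(1-x)G(x)\big)^\ell\Big)^{1/(\ell+4)}dx .
\]
Then $\opt^\ell=\mu_\ell2^{\ell/4}K^{1+\ell/4}$. The minimizer $R_*$ is unique up to affine functions. Its second derivative is the absolutely continuous measure with density
\[
R_*''(x)=\frac1K\Big(\frac{\pi(x)^4\,(x(1-x))^\ell}{G(x)^4}\Big)^{1/(\ell+4)} .
\]
Every family as in Theorem~\ref{thm:optimal} converges locally uniformly to the version of $R_*$ with $R_*(\bar p)=R_*'(\bar p)=0$.
\end{corollary}

For the uniform prior, $G(x)=\frac12\min(x,1-x)^2$. Then $R_*''$ is symmetric, and is proportional to $(x^\ell(1-x)^{\ell-8})^{1/(\ell+4)}$ on $[\frac12,1)$. So $R_*$ is the reward function of $g_{\ell,\opt}$, and $\opt^\ell$ is the constant displayed in the introduction.

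\section{Comparing Scoring Rules}\label{sec:compare}

Theorem~\ref{thm:index} applies to several rules that~\eqref{eq:coin} did not previously cover. The first three items concern a coin with the uniform prior.
\begin{itemize}
\item The rules $g_{\ell,\opt}$ with $\ell>8$ achieve the error that their index predicts. So does their limit as $\ell\to\infty$, which has $R''=\frac{320}3x(1-x)$ and $\ind^\ell=(3/320)^{\ell/4}$. No approximation by respectful rules is needed.
\item If $R''=(x-\frac12)^2$, the index is finite exactly when $\ell<2$. So the $\ell$th moment of the error has order $c^{\ell/4}$ for $\ell<2$, and has larger order for $\ell\ge2$.
\item If $R'$ is strictly increasing and singular, the rule is strictly proper, yet $c^{-\ell/4}\errf^\ell_c\to\infty$ for every $\ell$. Adding such a function, or a kink, to another integrable reward function uses up budget and leaves the limit unchanged.
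\item With $k$ outcomes, the logarithmic rule $R=\sum_{i\le k}x_i\ln x_i$ has $\nabla^2R=\Sigma^{-1}$ and $H=k-1$. The expert takes about $\sqrt{(k-1)/(2c)}$ draws, whatever $p$ is. Under the quadratic rule $R=\sum_{i\le k}x_i^2$, the number is about $\sqrt{(1-\sum_{i\le k}p_i^2)/c}$.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}

The incentivization index gives the leading term of the expert's error under every weakly proper rule, and minimizing it solves the principal's problem to first order even when the rule may depend on the cost. Some questions remain.
\begin{itemize}
\item What is the optimal rule for $k\ge3$? A convex function is then no longer determined by its curvature $H$, so the argument for Corollary~\ref{cor:binary} does not apply.
\item How fast does $c^{-\ell/4}\best^\ell_c$ converge, and does tailoring improve the next term?
\item Which priors with vanishing or unbounded densities obey the same formula?
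\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Fact~\ref{fact:opt}]
Suppose that $\E R(p)<\infty$. Let $Y_m$ be the conditional expectation of $R(p)$ at level $m$, minus $R(Q_m)$. By Jensen's inequality $Y_m\ge0$. The payoff of $\tau$ is $\E R(p)-\E[Y_\tau+c(\tau-k)]$. A stopping problem whose losses are integrable, nonnegative and tend to infinity has an optimal rule~\cite[Chapter 4]{CRS71}, which proves existence.

If (i) failed on an event of positive probability, changing the strategy on that event would raise its finite payoff. The same holds for (ii), where the change is to continue until level $m'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
Let $\PP^0_a$ be the law of $p$ and of the future draws under the uniform prior. Under $\PP^0_a$, $p$ has the Dirichlet density proportional to $\prod_{i\le k}y_i^{a_i-1}$. This density is log-concave, with mean $x$ and covariance $\Sigma(x)/(m+1)$. We have
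\[
\Lambda:=\frac{d\PP_a}{d\PP^0_a}=\frac{\pi(p)}{\E^0_a\pi(p)}\in[1/C,\,C].
\]
Since $\pi$ is uniformly continuous, $\E^0_a|\Lambda-1|^2\to0$ uniformly in $a$ as $m\to\infty$.

(a) The first claim follows from $q_i=\E^0_a[\Lambda p_i]$. By~\eqref{eq:sigma}, $\Sigma(q)$ and $\Sigma(x)$ are therefore comparable. Borell's lemma~\cite{Bor74} states that $\E|\theta\cdot Y|^s\le C_s(\E|\theta\cdot Y|^2)^{s/2}$ for every log-concave random vector $Y$. Hence $\E_a|\theta\cdot(p-x)|^s\le C_s(\theta^\top\Sigma(x)\theta/m)^{s/2}$. Taking $s=1$ gives
\begin{equation}\label{eq:qx}
|\theta\cdot(q-x)|\le C\big(\theta^\top\Sigma(x)\theta/m\big)^{1/2}.
\end{equation}
This proves the bound for $m'=\infty$. For finite $m'$, use Jensen's inequality when $s\ge1$ and H\"older's inequality when $s<1$.

(b) Let $x'$ be the grid point at level $Lm$. The conditional mean minimizes squared error, and~\eqref{eq:sigma} is concave in $x$. So
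\[
\E_a(\theta\cdot(p-Q_{Lm}))^2\le C\,\E^0_a(\theta\cdot(p-x'))^2=\frac{C\,\E^0_a[\theta^\top\Sigma(x')\theta]}{Lm+1}\le\frac{C\,\theta^\top\Sigma(x)\theta}{Lm}.
\]
On the other hand, $\Var_a(\theta\cdot p)\ge\theta^\top\Sigma(x)\theta/(Cm)$. The variance of $\theta\cdot Q_{Lm}$ is the difference of these two quantities, so a large constant $L$ works.

(c) We use the identities $(y-q)^\top\Sigma(q)^{-1}(y-q)=\sum_{i\le k}(y_i-q_i)^2/q_i$ and $\det\Sigma(q)=\prod_{i\le k}q_i$. Since $q_i\ge1/(Cm)$, on $\mathcal E_a(\delta_0)$ we have $|y_i-q_i|\le\delta_0\sqrt{q_i/m}\le q_i/2$ if $\delta_0$ is small. Thus $y_i/x_i\in[1/C,C]$. By~\eqref{eq:qx}, also $\sum_{i\le k}(y_i-x_i)^2/x_i\le C/m$. Using $\ln(1+t)\ge t-Ct^2$ for $t$ bounded away from $-1$, and $\sum_{i\le k}(y_i-x_i)=0$, we get
\[
\sum_{i\le k}(a_i-1)\ln\frac{y_i}{x_i}\ge m\sum_{i\le k}x_i\ln\frac{y_i}{x_i}-C\ge-Cm\sum_{i\le k}\frac{(y_i-x_i)^2}{x_i}-C\ge-C .
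\]
So the Dirichlet density at $y$ is at least a constant times its value at $x$. By Stirling's formula, that value is within constant factors of $m^{d/2}\prod_{i\le k}x_i^{-1/2}$, and hence of $1/\vol\mathcal E_a(\delta_0)$. Finally, $\Lambda\ge1/C$.

(d) By Cauchy--Schwarz, $\sqrt m(q-x)=\E^0_a[(\Lambda-1)\sqrt m(p-x)]\to0$ uniformly. Under $\PP^0_a$, we may write $p_i=\gamma_i/\sum_j\gamma_j$ with independent gamma variables $\gamma_i$ of shape $a_i$. Since $(\gamma_i-a_i)/\sqrt m\Rightarrow\mathcal N(0,x_i^*)$, we get $\sqrt m(p-x)\Rightarrow\mathcal N(0,\Sigma(x^*))$.

For finite $m'$, let $S$ count the next $n=m'-m$ draws. By the central limit theorem conditionally on $p$, the vector $(S-np)/\sqrt n$ converges jointly to an independent copy of the same Gaussian. The new grid point satisfies $x'-x=(n(p-x)+(S-np))/m'$. So $\sqrt m(x'-x)$ is asymptotically Gaussian, with covariance $((1-\beta)^2+\beta(1-\beta))\Sigma(x^*)=(1-\beta)\Sigma(x^*)$. The first sentence lets us replace grid points by beliefs, and $\Lambda\to1$ lets us replace $\PP^0_a$ by $\PP_a$.

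(e) The Dirichlet integral shows that the probability equals $\frac{(m-k)!}{(m-1)!}\E^0_a\pi(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
By Lemma~\ref{lem:post}(e), $R(q(a))\le CBm^k$ for every state of level $m$. Let $q^{(i)}$ be the belief in the state of level $m$ with $a_j=1$ for all $j\ne i$. Then $q^{(i)}_j\le C/m$ for $j\ne i$. So we can choose $m\le C/\min_jy_j$ with $q^{(i)}_j\le y_j$ for all $j\ne i$.

View these points as probability vectors in $\RR^k$. If $\theta_i$ is the largest coordinate of $\theta\in\RR^k$, then
\[
\theta\cdot(q^{(i)}-y)=\sum_{j\ne i}(\theta_i-\theta_j)(y_j-q^{(i)}_j)\ge0 .
\]
Hence $y$ lies in the convex hull of $q^{(1)},\dots,q^{(k)}$, and $R(y)\le CBm^k$.
\end{proof}

\section{Proofs for Section~\ref{sec:index}}

Throughout, $|z|=\sum_{i\le d}|z_i|$.

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Suppose that $\tau$ stops with positive probability in a state $a$, with level $m$ and belief $q$. Let $D\ge0$ be $R$ minus a supporting affine function at $q$, and let $\xi=Q_{Lm}-q$. By Fact~\ref{fact:opt}(ii), $\E_aD(q+\xi)\le cLm$.

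We first turn this into a pointwise bound, by a standard argument with zonoids. Consider the compact convex set $\{\E_a[\zeta\xi]:0\le\zeta\le1\}$, where $\zeta$ ranges over functions of $\xi$. By H\"older's inequality and Lemma~\ref{lem:post}(a,b), its support function satisfies
\[
\E_a(\theta\cdot\xi)^+=\tfrac12\E_a|\theta\cdot\xi|\ge\frac{(\E_a(\theta\cdot\xi)^2)^{3/2}}{2(\E_a(\theta\cdot\xi)^4)^{1/2}}\ge\delta\big(\theta^\top\Sigma(q)\theta/m\big)^{1/2}
\]
for a constant $\delta\in(0,\delta_0]$. The set therefore contains $\mathcal E_a(\delta)-q$. Since $D$ is convex and $D(q)=0$,
\[
D(q+\E_a[\zeta\xi])\le\E_a[\zeta D(q+\xi)]\le cLm .
\]
So $0\le D\le cLm$ on $\mathcal E_a(\delta)$.

Let $\chi\ge0$ be a smooth cutoff that is supported in $\mathcal E_a(\delta)$ and equals $1$ on $\mathcal E_a(\delta/2)$. Obtaining it from a fixed cutoff by an affine change of variables, we have $|\tr(\Sigma(q)\nabla^2\chi)|\le Cm$. Also $\Sigma(y)\preceq2\Sigma(q)$ on $\mathcal E_a(\delta)$. Therefore
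\[
\int_{\mathcal E_a(\delta/2)}H\,dy\le2\int\chi\,\tr\big(\Sigma(q)\nabla^2R(dy)\big)=2\int D\,\tr(\Sigma(q)\nabla^2\chi)\,dy\le Ccm^2\vol\mathcal E_a(\delta/2).
\]
By Markov's inequality, $H\le Ccm^2$ on at least half of $\mathcal E_a(\delta/2)$. On that ellipsoid $M\ge M(q)/C$. So Lemma~\ref{lem:post}(c) gives
\[
\PP_a\big(H(p)\le Ccm^2\text{ and }M(p)\ge M(q)/C\big)\ge1/C .
\]
Summing over stopping states with $cm^2\le\varepsilon$ proves the second claim. For the first, the last display and Lemma~\ref{lem:post}(a) give
\[
c^{-\ell/4}\E_a\|p-q\|^\ell\le C\,M(q)(cm^2)^{-\ell/4}\le C\,\E_aw(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Fix $\varepsilon'\in(0,1)$ and $K>0$. Let $y$ be a point at which $R$ has a second-order expansion, with a matrix $\Theta$ satisfying $\tr(\Sigma(y)\Theta)=H(y)>0$. Almost every point qualifies. We claim that for small $c$, no optimal strategy stops in a state whose level and belief satisfy
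\begin{equation}\label{eq:bad}
\varepsilon'\le cm^2\le(1-\varepsilon)H(y)/2,\qquad|q-y|\le Kc^{1/4}.
\end{equation}

Suppose otherwise. Along a sequence of such states we may assume that $cm^2\to t\le(1-\varepsilon)H(y)/2$ and that $\sqrt m(q-y)\to u$. The functions
\[
z\mapsto m\big(R(y+z/\sqrt m)-R(y)-\nabla R(y)\cdot z/\sqrt m\big)
\]
are nonnegative and converge locally uniformly to $\frac12z^\top\Theta z$. Fix $\eta>0$ and put $m'=\lceil(1+\eta)m\rceil$. Lemma~\ref{lem:post}(d) and Fatou's lemma give
\[
\liminf m\big(\E_aR(Q_{m'})-R(q)\big)\ge\tfrac12\E\big[(u+Z)^\top\Theta(u+Z)\big]-\tfrac12u^\top\Theta u=\frac\eta{1+\eta}\cdot\frac{H(y)}2,
\]
where $Z\sim\mathcal N(0,\frac{\eta}{1+\eta}\Sigma(y))$. By Fact~\ref{fact:opt}(ii), the left side is at most $\lim cm(m'-m)=\eta t$. Letting $\eta\to0$ gives $t\ge H(y)/2$, a contradiction.

By the claim and bounded convergence, the probability that~\eqref{eq:bad} holds for the stopping state with $y=p$ tends to zero. Chebyshev's inequality conditionally on $\mathcal G$ gives
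\[
\PP\big(c\tau^2\ge\varepsilon',\ |Q_\tau-p|>Kc^{1/4}\big)\le C/(K^2\sqrt{\varepsilon'}).
\]
Together with Lemma~\ref{lem:dom}, this yields
\[
\limsup_{c\to0}\PP\big(c\tau^2\le(1-\varepsilon)H(p)/2\big)\le C/(K^2\sqrt{\varepsilon'})+C\,\PP(H(p)\le C\varepsilon').
\]
Let $K\to\infty$, and then $\varepsilon'\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
In this proof, constants may also depend on $j$, on $\psi$, and on the Lipschitz constant of $\tR$. Write $m=m_j$.

\emph{Local size of $\tR$.} Let $v_1,\dots,v_d$ be the standard basis of $\RR^d$, and put
\[
S_\rho(x)=\sum_{i\le d}\big(\tR(x+\rho v_i)+\tR(x-\rho v_i)-2\tR(x)\big),\qquad A(x)=N\sum_{n\ge0}8^{-n}S_{2^n/\sqrt N}(x).
\]
We claim that, summing over the states of level $m$,
\begin{equation}\label{eq:A}
\sum_am^{-d}A(x(a))\le C .
\end{equation}
Let $\rho\ge1/m$ and $s=\lceil\rho m\rceil\le2\rho m$. Since $S_\rho$ increases with $\rho$, we have $S_\rho\le S_{s/m}$. Along a coordinate line of the lattice $\mathbb Z^d/m$, the one-step second differences of $\tR$ are nonnegative, and they telescope to at most $C/m$. An $s$-step second difference is a combination of one-step second differences with nonnegative weights of total $s^2$. So the $s$-step differences along the line sum to at most $Cs^2/m$. In each direction, at most $m^{d-1}$ lines contain a grid point. Hence $\sum_am^{-d}S_\rho(x(a))\le C\rho^2$, and~\eqref{eq:A} follows.

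Fix a state $a$ with grid point $x$. Let $D$ be $\tR$ minus a supporting affine function at $x$, and put $g(u)=ND(x+u/\sqrt N)$. By convexity, $0\le D\le S_\rho(x)$ within distance $\rho$ of $x$. So $D$ is $(2S_\rho(x)/\rho)$-Lipschitz within distance $\rho/2$ of $x$. Given $u,u'$, put $t=1+|u|+|u'|$ and take $\rho=2^n/\sqrt N$ with $2t\le2^n<4t$. This gives
\begin{equation}\label{eq:g}
g\ge0,\qquad g(0)=0,\qquad|g(u)-g(u')|\le32A(x)(1+|u|+|u'|)^2|u-u'| .
\end{equation}

Put $U_i=\sqrt N(X_{j-i}-x)$ for $0\le i\le h$. By Lemma~\ref{lem:post}(a,d), $U_0=o(1)$ and every moment of $U_i$ is bounded, uniformly in $a$. By optional stopping, the affine part of $\tR$ drops out, so
\[
\Phi_j(a)=\sup_\sigma\E_a\big[(g(U_\sigma)-g(U_0))/N-b_\sigma\big].
\]
Stopping at a fixed index with zero charge shows that $\Phi_j\ge0$, and~\eqref{eq:g} shows that $\Phi_j(a)\le CA(x)/N$. Together with~\eqref{eq:A} and Lemma~\ref{lem:post}(e), this proves the first assertion.

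\emph{Coupling.} For the second assertion and large $N$, only states with $x$ in a fixed compact neighborhood of $\supp\psi$ in $\Delta$ matter. Let $y$ lie in the cell $x+[0,1/m)^d$, and put $u=\sqrt N(y-x)=o(1)$.

Consider the conditional law of $U_{i+1}-U_i$ given the state at level $m_{j-i}$. By Lemma~\ref{lem:post}(d), bounded fourth moments and compactness of $\overline\Delta$, it is within $o(1)$ of $\mathcal N(0,\Sigma(X_{j-i}))$ in quadratic Wasserstein distance, uniformly over states. Moreover, $\E_a|X_{j-i}-y|^2=O(1/N)$, and $z\mapsto\mathcal N(0,\Sigma(z))$ is uniformly continuous on $\overline\Delta$ in the same distance.

Now build the sequence of states and the walk $W$ together. At each step, couple $U_{i+1}-U_i$ optimally with an $\mathcal N(0,\Sigma(y))$ increment of $W$, given the current state. (At level $m_0$ the ``state'' is $p$.) Then $\E|U_i-(u+W_i)|^2=o(1)$ for all $i\le h$, uniformly in $a$ and $y$. Each of the two processes is Markov, with its original transition law, in the joint filtration. By backward induction, neither $\Phi_j(a)$ nor $\widehat\Phi(y)$ changes if $\sigma$ ranges over the stopping times of that filtration. So~\eqref{eq:g} and Cauchy--Schwarz give
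\[
N|\Phi_j(a)-\widehat\Phi(y)|\le g(U_0)+g(u)+\sum_{i=0}^h\E|g(U_i)-g(u+W_i)|\le o(1)\,A(x).
\]

\emph{Summation.} For large $N$ these cells cover $\supp\psi$. By Lemma~\ref{lem:post}(d,e), the probability of $a$ times $\psi(q(a))$ equals the integral of $\psi\pi$ over the cell, up to a uniform error of $o(m^{-d})$. The two sides of the second assertion therefore differ by at most $o(1/N)\sum_am^{-d}A(x(a))$. This is $o(1/N)$ by~\eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Apply Lemma~\ref{lem:gauss} with $h=j-j'$, $b_h=0$, and all other charges infinite. Then $\widehat\Phi(y)=\E\tR_N(y+\sqrt{h/N}Z_y)-\tR_N(y)$. Let $\varphi_\Sigma$ be the density of $\mathcal N(0,\Sigma)$. The heat equation and Fubini's theorem give
\[
\int\psi\,\widehat\Phi\,\pi\,dy=\frac12\int_0^{h/N}\!\!\int\tr\big(\kappa_t(z)\nabla^2\tR_N(dz)\big)\,dt,\qquad
\kappa_t(z)=\int(\psi\pi\Sigma)(y)\,\varphi_{t\Sigma(y)}(z-y)\,dy .
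\]
On $\supp\psi$ the matrix $\Sigma$ is continuous and uniformly positive definite. Substituting $y=z-\sqrt t\,v$ shows that $\kappa_t\to\psi\pi\Sigma$ uniformly as $t\to0$. Because of the Gaussian tails, the convergence remains uniform after multiplication by $(1+|z|)^{d+1}$.

By the Lipschitz bound, $\nabla^2\tR_N$ has mass $O(\rho^{d-1})$ on the ball of radius $\rho\ge1$, uniformly in $N$. So the inner integral equals $\int\psi\pi\,d\nu_{\tR_N}+o(1)$, uniformly for $t\le h/N$. Near $\supp\psi$, the Hessians $\nabla^2\tR_N$ converge to $\nabla^2R$ as distributions and have bounded mass, so they converge weakly as measures. The inner integral therefore tends to $2I_\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:late}]
Fix $\psi\in C_c(\Delta)$ with $\psi\ge0$, integers $J,r\ge2$, and $\lambda>0$. Choose $N=N(c)$ divisible by $(J+r)!$ such that $cN^2\to\lambda^2$. We use the notation of Section~\ref{sec:blocks}, and write $\Psi_j=\psi(X_j)$. Constants may depend on all of these choices and on the family $(R_c)$.

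\medskip\noindent\emph{1. Reduction to Lipschitz rules.}
Choose $\delta>0$ such that $\min_{i\le k}y_i\ge3\delta$ on $\supp\psi$. Let $\tR=\tR_c$ be the supremum of the supporting affine functions of $R_c$ at the points of $\Delta_\delta=\{y:\min_{i\le k}y_i\ge\delta\}$. Since $R_c\to R$ locally uniformly, the functions $\tR_c$ are convex and uniformly Lipschitz on $\RR^d$, and uniformly bounded on $\Delta$. We have $\tR\le R_c$, with equality on $\Delta_\delta$. In particular, the $R_c$ are uniformly bounded below. By~\eqref{eq:family} and Lemma~\ref{lem:growth}, applied to $R_c$ plus a constant,
\[
0\le R_c-\tR\le F\ \text{ on }\Delta,\qquad\text{where }F(y)=C\sum_{i\le k}\big(y_i^{-k}-(2\delta)^{-k}\big)^+ .
\]

Let $a$ be a state of level $m=m_J$ with $q(a)\in\supp\psi$. The function $F$ is convex. So for every strategy $\sigma$ started from $a$,
\[
\E_aF(Q_\sigma)\le\E_aF(p)\le C\sum_{i\le k}\big(\E_ap_i^{-2k}\big)^{1/2}\,\PP_a(p_i<2\delta)^{1/2}=O(N^{-2}).
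\]
Here we used that $a_i\ge m/C$, so that $\E_ap_i^{-2k}\le C\prod_{s=1}^{2k}\frac{m-s}{a_i-s}=O(1)$, and that $\PP_a(p_i<2\delta)=O(m^{-4})$ by Lemma~\ref{lem:post}(a). Consequently, a strategy from $a$ that is optimal for $R_c$ is within $O(N^{-2})$ of optimal for $\tR$.

For $j\in\{J,J+r\}$ and a state $a$ of level $m_j$, define the value of continuing by
\[
V_j(a)=\sup_{\sigma\ge m_j}\E_a\big[\tR(Q_\sigma)-\tR(X_j)-c(\sigma-m_j)\big]\ge0 .
\]
We bound $\E[\Psi_{J+r}V_{J+r}]-\E[\Psi_JV_J]$ from above and from below.

\medskip\noindent\emph{2. Upper bound: free draws.}
Let the expert at level $m_{J+r}$ receive the draws up to level $m_J$ for free. Replacing $\sigma$ by $\max(\sigma,m_J)$ does not decrease the expected reward, so
\[
V_{J+r}(a)\le\E_a\big[\tR(X_J)-\tR(X_{J+r})+V_J\big].
\]
Multiply by $\Psi_{J+r}$ and take expectations. By Lemma~\ref{lem:gain},
\[
\E[\Psi_{J+r}V_{J+r}]\le\E[\Psi_{J+r}V_J]+rI_\psi/N+o(1/N).
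\]

We have $V_J(a)\le\E_a\tR(p)-\tR(q(a))$. So Lemma~\ref{lem:gauss}, with $h=J$ and only $b_h$ finite, gives $\E V_J=O(1/N)$. Given the state at level $m_J$, the draws up to level $m_{J+r}$ are a sample without replacement from the draws up to level $m_J$. The two grid points therefore have conditional mean squared distance $O(1/N)$. By Lemma~\ref{lem:post}(d) and uniform continuity of $\psi$, the conditional expectation of $|\Psi_{J+r}-\Psi_J|$ is $o(1)$, uniformly in the state at level $m_J$. Hence $\E[|\Psi_{J+r}-\Psi_J|V_J]=o(1/N)$, and
\begin{equation}\label{eq:upper}
\E[\Psi_{J+r}V_{J+r}]\le\E[\Psi_JV_J]+rI_\psi/N+o(1/N).
\end{equation}

\medskip\noindent\emph{3. Lower bound: shifting the strategy.}
Define $\tau'=\tau$ on the event $\{\tau\ge m_J\}$. On its complement, let $\tau'$ continue to level $m_J$ and then follow a strategy that is within $N^{-2}$ of optimal for $\tR$. Then $\tau'\ge\max(\tau,m_J)$. Conditionally on the state $a$ at level $m_J$, it is a randomized strategy started from $a$. If $q(a)\in\supp\psi$, then Fact~\ref{fact:opt}(i) and Part~1 give
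\begin{equation}\label{eq:near}
V_J(a)\le\E_a\big[\tR(Q_{\tau'})-\tR(X_J)-c(\tau'-m_J)\big]+O(N^{-2}).
\end{equation}

Let $\iota$ be the largest $j\in\{1,\dots,J\}$ with $m_j\ge\min(\tau',N)$. Then $m_\iota$ is a stopping level, and
\begin{equation}\label{eq:iota}
\tau'>m_{\iota+1},\qquad\iota\le N/\tau+1 .
\end{equation}
The process $\tR(Q_m)$, $m\le\infty$, is a bounded submartingale. On $\{\tau'\le N\}$ we have $m_\iota\ge\tau'$, and on $\{\tau'>N\}$ we have $\iota=1$. Therefore
\begin{equation}\label{eq:round}
\E_a\tR(Q_{\tau'})\le\E_a\tR(X_\iota)+\E_a\big[\mathbf 1_{\tau'>N}(\tR(p)-\tR(X_1))\big]\le\E_a\tR(X_\iota)+\E_a\big[\tR(p)-\tR(X_1)\big].
\end{equation}

Now take $h=J-1$ and the charges $b_i=c(m_{J+r-i}-m_{J+r})$. Let $\Phi_J$ and $\Phi_{J+r}$ be the corresponding values. These charges are the true costs of $i$ blocks for an expert who starts at level $m_{J+r}$, so $\Phi_{J+r}\le V_{J+r}$. By~\eqref{eq:iota},
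\[
c(\tau'-m_J)\ge c(m_{\iota+1}-m_J)=b_{J-\iota}+c(m_{\iota+1}-m_{\iota+r})-c(m_J-m_{J+r}).
\]
Insert this and~\eqref{eq:round} into~\eqref{eq:near}, and use $\sigma=J-\iota$ in the definition of $\Phi_J$. We obtain
\[
V_J(a)+c\,\E_a[m_{\iota+1}-m_{\iota+r}]\le\Phi_J(a)+\E_a\big[\tR(p)-\tR(X_1)\big]+\frac{cNr}{J^2}+O(N^{-2}).
\]
Multiply by $\Psi_J$ and take expectations. The problems $\Phi_J$ and $\Phi_{J+r}$ have the same Gaussian counterpart $\widehat\Phi$, so Lemma~\ref{lem:gauss} gives $\E[\Psi_J\Phi_J]=\E[\Psi_{J+r}\Phi_{J+r}]+o(1/N)$. Lemma~\ref{lem:gain}, applied to the pairs $(J,0)$ and $(J,1)$, gives $\E[\Psi_J(\tR(p)-\tR(X_1))]=I_\psi/N+o(1/N)$. Thus
\begin{equation}\label{eq:lower}
\E[\Psi_JV_J]+c\,\E[\Psi_J(m_{\iota+1}-m_{\iota+r})]\le\E[\Psi_{J+r}V_{J+r}]+\frac{I_\psi}N+\frac{cNr\|\psi\|_\infty}{J^2}+o(1/N).
\end{equation}

\medskip\noindent\emph{4. Conclusion.}
Add~\eqref{eq:upper} and~\eqref{eq:lower}, and multiply by $N$:
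\[
cN\,\E[\Psi_J(m_{\iota+1}-m_{\iota+r})]\le(r+1)I_\psi+\lambda^2r\|\psi\|_\infty/J^2+o(1).
\]
By~\eqref{eq:iota},
\[
cN(m_{\iota+1}-m_{\iota+r})=\frac{(r-1)\,cN^2}{(\iota+1)(\iota+r)}\ge(r-1)\Big(\frac1{\sqrt{c\tau^2}}+\frac{r+1}{\sqrt{cN^2}}\Big)^{-2}.
\]
For $s>0$, the function $t\mapsto(t^{-1/2}+s)^{-2}$ is bounded and continuous on $[0,\infty]$. Also $\Psi_J\to\psi(p)$ in probability. Letting $c\to0$ gives
\[
(r-1)\,\E\Big[\psi(p)\Big(T^{-1/2}+\frac{r+1}\lambda\Big)^{-2}\Big]\le(r+1)I_\psi+\frac{\lambda^2r\|\psi\|_\infty}{J^2}.
\]
The law of $(p,T)$ does not depend on $J$, $\lambda$ or $r$. Let $J\to\infty$, then $\lambda\to\infty$ by monotone convergence, and then $r\to\infty$. We obtain
\[
\E[\psi(p)T]\le\tfrac12\int\psi\pi\,d\nu_R\qquad\text{for every }\psi\in C_c(\Delta)\text{ with }\psi\ge0 .
\]
So the measure $\E[T\mid p=x]\,dx$ is dominated by $\nu_R/2$. Being absolutely continuous, it is dominated by the absolutely continuous part of $\nu_R/2$, which is $H_R(x)\,dx/2$.
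\end{proof}

\section{Proofs for Section~\ref{sec:optimal}}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
A small positive multiple of $\sum_{i\le d}x_i^2$ is feasible. Its curvature is proportional to $\tr\Sigma$, so its $w$ is bounded. Hence $\opt^\ell<\infty$. Every feasible rule has an optimal strategy at each cost, and is affordable. So Theorem~\ref{thm:index} gives $\limsup c^{-\ell/4}\best^\ell_c\le\opt^\ell$.

Conversely, take any sequence $c\to0$ and affordable pairs $(R_c,\tau_c)$. After subtracting supporting affine functions, we have $R_c\ge0$ and $R_c(\bar p)=0$. The optimal payoff is then at most $1$. Comparing it with the payoff from stopping at level $m$ gives
\[
\E R_c(Q_m)\le1+cm\qquad\text{for all }m\ge k .
\]
By Lemma~\ref{lem:growth} the $R_c$ are locally uniformly bounded. So a subsequence converges locally uniformly to a convex function $R\ge0$ with $R(\bar p)=0$, and~\eqref{eq:family} holds along it.

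Each $Q_m$ takes finitely many values, so $\E R(Q_m)\le1$ for all $m$. Since $Q_m\to p$ almost surely, Fatou's lemma shows that $R$ is feasible. By Theorem~\ref{thm:liminf}, along the subsequence,
\[
\liminf c^{-\ell/4}\errf^\ell_c(R_c)\ge\idx^\ell(R)\ge\opt^\ell .
\]
The sequence and the pairs were arbitrary, so $c^{-\ell/4}\best^\ell_c\to\opt^\ell$. In particular, there are affordable pairs whose rescaled error tends to $\opt^\ell$. For any such pairs, the last display shows that $R$ is a minimizer. This proves attainment and the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Write $R''(dx)$ for the second derivative as a measure, and $R''(x)$ for the density of its absolutely continuous part. Taylor's formula at $\bar p$ and Tonelli's theorem give $\E R(p)-R(\bar p)=\int G(x)\,R''(dx)$. The function $G$ is continuous and positive on $(0,1)$.

Put $s=\ell/4$ and $\phi(x)=\pi(x)(x(1-x))^s$, so that $\idx^\ell(R)=\mu_\ell2^s\int\phi\,(R'')^{-s}dx$. For a feasible $R$ of finite index, H\"older's inequality gives
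\[
K=\int(\phi G^s)^{\frac1{1+s}}dx\le\Big(\int\phi\,(R'')^{-s}dx\Big)^{\frac1{1+s}}\Big(\int GR''\,dx\Big)^{\frac s{1+s}}\le\Big(\int\phi\,(R'')^{-s}dx\Big)^{\frac1{1+s}}.
\]
Equality holds throughout exactly when $R''(x)$ is almost everywhere proportional to $(\phi/G)^{1/(1+s)}$ and $\int GR''\,dx=1$. In that case feasibility leaves no room for a singular part. This identifies $R_*$ and $\opt^\ell$.

Finally, $R_*$ is differentiable, so exactly one of its versions is nonnegative and vanishes at $\bar p$. Every subsequential limit in Theorem~\ref{thm:optimal} equals this version, so the whole family converges to it.
\end{proof}

\end{document}
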